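\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Generic points in the countable symbolic space]{A short proof of the dimension formula for generic points in the countable symbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Li and Ma proved that, in the metric defined by a Gibbs measure on the countable full shift, the generic points of an invariant measure form a set whose dimension is the larger of a convergence exponent and a relative entropy dimension. We give a short, self-contained proof. A single random sequence made of independent blocks yields both lower bounds, and a single weight on words of a fixed length yields the upper bound. The proof needs neither ergodic theorems nor thermodynamic formalism, and it involves no counting of words.
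\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the shift on $X=\N^\N$, where $X$ carries the product topology, and let $\mathcal M(X,T)$ be the set of $T$-invariant Borel probability measures. Write $S_nf=\sum_{i=0}^{n-1}f\circ T^i$. The set of generic points of $\mu\in\mathcal M(X,T)$ is
$$G_\mu=\Big\{x\in X:\ \frac1nS_nf(x)\to\int f\,\mathrm d\mu\ \text{ for every bounded continuous } f\Big\}.$$

The size of $G_\mu$ will be measured by a Gibbs measure. This is a measure $\nu\in\mathcal M(X,T)$ for which there are a potential $\varphi:X\to\mathbb R$ and constants $C_0>1$, $P\in\mathbb R$ such that
\begin{equation}\label{gibbs}
C_0^{-1}\le\frac{\nu([x_1\cdots x_n])}{\exp(S_n\varphi(x)-nP)}\le C_0\qquad(x\in X,\ n\ge1).
\end{equation}
Here $[w]$ is the cylinder of all sequences beginning with the word $w$. For $x\ne y$ put $\rho_\nu(x,y)=\nu([w])$, where $w$ is the longest common prefix of $x$ and $y$. Hausdorff dimension in the metric $\rho_\nu$ is called Billingsley dimension and is denoted by $\dim_\nu$.

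Two exponents govern $\dim_\nu G_\mu$. With $\Sigma_N^k=\{1,\dots,N\}^k$ and
$$H_{k,N}(\nu,\mu)=-\sum_{w\in\Sigma_N^k}\mu([w])\ln\nu([w]),$$
they are the convergence exponent and the relative entropy dimension,
\begin{align*}
\alpha_\nu&=\inf\Big\{t>0:\sum_{a\in\N}\nu([a])^t<\infty\Big\},\\
\beta(\nu|\mu)&=\limsup_{k\to\infty}\limsup_{N\to\infty}\frac{H_{k,N}(\mu,\mu)}{H_{k,N}(\nu,\mu)}.
\end{align*}
The purpose of this paper is to give a simple proof of the main theorem of \cite{FLiM}.

\begin{theorem}[Fan, Li and Ma]\label{main}
Let $\mu\in\mathcal M(X,T)$, and let $\nu$ be the Gibbs measure of a potential with summable variations. Then
$$\dim_\nu G_\mu=\max\{\alpha_\nu,\beta(\nu|\mu)\}.$$
\end{theorem}

The measure $\mu$ need not be ergodic, and its entropy may be infinite. The term $\alpha_\nu$ is due to the infinite alphabet: for the Dirac mass at $111\cdots$ one has $\beta(\nu|\mu)=0$, and the dimension is still $\alpha_\nu$. We use nothing about $\nu$ except that it has full support and satisfies the quasi-Bernoulli inequality \eqref{qb} below, so the formula holds for all such probability measures.

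Here is the plan of the proof. If $s<\max\{\alpha_\nu,\beta(\nu|\mu)\}$, a small perturbation of the distribution of $\mu$ on long words is a finitely supported law $p$ for which $\sum_wp(w)\ln(\nu([w])^s/p(w))$ is large. We concatenate independent words drawn from such laws. By the law of large numbers, the resulting sequence is generic for $\mu$ and its distribution has dimension at least $s$. If $s>\max\{\alpha_\nu,\beta(\nu|\mu)\}$, we give each word $w$ of a suitable length the weight $\mu([w])+\mathrm{const}\cdot\nu([w])^s$. Products of these weights control a cover of $G_\mu$. In this argument $\beta(\nu|\mu)$ enters directly through its definition, and finite and infinite entropy are treated together.

The study of the size of $G_\mu$ goes back to Bowen \cite{Bowen}, who bounded its topological entropy in compact systems, and to Cajar \cite{Cajar}, who found its Billingsley dimension for finite alphabets and Markov measures $\nu$. For infinite alphabets, a lower bound independent of the measure appeared in the work of Fan, Liao and Ma \cite{FLM} on digit frequencies of continued fractions. The proof of Theorem \ref{main} in \cite{FLiM} obtains the two lower bounds from two different Cantor sets. It relies on approximation by ergodic Markov measures and on the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov. Its upper bound cuts words into runs of small digits and applies a counting lemma. The closest other work is that of Fan, Jordan, Liao and Rams \cite{FJLR}, extended by Rush \cite{Rush}. It gives a formula of the same shape for expanding interval maps, by way of an approximate variational principle over invariant measures.

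Several of our ingredients have earlier sources. Conditioning $\mu$ on $\Sigma_N^k$ to obtain block Bernoulli measures, and reaching the convergence exponent through a small admixture of measures of large entropy, are ideas of \cite{FJLR}. Concatenating a sequence of measures is the technique of Gelfert and Rams \cite{GR}, also used in \cite{FJLR,FLiM}. Comparison with a product of block weights is the gambling argument known for finite alphabets from Schnorr and Stimm \cite{SS} and Lutz \cite{Lutz}, and the splitting of an ergodic sum into residue classes is standard (compare \cite{Bowen}). The simplification here comes from working with the blocks alone, without constructing any auxiliary invariant measure, and from the weight \eqref{weight}, which deals with all large digits at once. Beyond basic measure theory, the proof of Theorem \ref{main} quotes only Kolmogorov's strong law and the portmanteau theorem.

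Section 2 contains two elementary lemmas, and Section 3 constructs the laws of the blocks. The lower and upper bounds are proved in Sections 4 and 5. Section 6 rewrites the formula in terms of entropy.

\section{Preliminaries}

We abbreviate $\alpha=\alpha_\nu$ and $\beta=\beta(\nu|\mu)$. For a measure $\eta$ on $X$ and a word $w$ of length $|w|$, we write $\eta(w)$ for $\eta([w])$. The cylinder of the empty word is $X$, and $x|_n=x_1\cdots x_n$. We regard $\mu_k=(\mu(w))_{w\in\N^k}$ as a probability on $\N^k$. Terms of the form $0\ln0$ or $0\ln(a/0)$ are zero.

\subsection{The Gibbs measure}
By \eqref{gibbs}, every cylinder has positive $\nu$-measure. Applying \eqref{gibbs} three times along the orbit of a point of $[uv]$ gives, with $C=C_0^3$,
\begin{equation}\label{qb}
C^{-1}\nu(u)\nu(v)\le\nu(uv)\le C\nu(u)\nu(v)\qquad\text{for all words }u,v.
\end{equation}
For $s>0$ put $Z_k(s)=\sum_{w\in\N^k}\nu(w)^s$, so that $Z_0(s)=1$.

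\begin{lemma}\label{basic}
{\rm(i)} There is $c>0$ such that $\nu(w)\le e^{-c|w|}$ for every word $w$.

{\rm(ii)} For $k\ge1$, the sum $Z_k(s)$ is finite if $s>\alpha$ and infinite if $s<\alpha$.
\end{lemma}

\begin{proof}
Given a word $u$ and a letter $a$, choose $b\in\{1,2\}\setminus\{a\}$. Then
$$\nu(ua)\le\nu(u)-\nu(ub)\le\big(1-C^{-1}\min\{\nu(1),\nu(2)\}\big)\nu(u),$$
and (i) follows by induction. For (ii), note that \eqref{qb} implies $C^{-sk}Z_1(s)^k\le Z_k(s)\le C^{sk}Z_1(s)^k$.
\end{proof}

A set with at least two points has $\rho_\nu$-diameter $\nu(w)$, where $w$ is the longest prefix common to all its points, and it is contained in $[w]$. A single point lies in cylinders of arbitrarily small diameter, by Lemma \ref{basic}(i). Hence, for $s>0$, the Hausdorff measure $\mathcal H^s$ can be computed from covers by cylinders, with $[w]$ contributing $\nu(w)^s$.

\subsection{The entropy dimension}
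Put
$$D_{k,N}(s)=H_{k,N}(\mu,\mu)-sH_{k,N}(\nu,\mu)=\sum_{w\in\Sigma_N^k}\mu(w)\ln\frac{\nu(w)^s}{\mu(w)}$$
and $D_k(s)=\limsup_{N\to\infty}D_{k,N}(s)$.

\begin{lemma}\label{sign}
The quantity $\limsup_{k\to\infty}D_k(s)$ equals $+\infty$ if $s<\beta$, and $-\infty$ if $s>\beta$.
\end{lemma}

\begin{proof}
For fixed $k$ and large $N$, Lemma \ref{basic}(i) gives
$$H_{k,N}(\nu,\mu)\ge ck\,\mu_k(\Sigma_N^k)\ge ck/2.$$
Also $D_{k,N}(s)=(R_{k,N}-s)H_{k,N}(\nu,\mu)$, where $R_{k,N}$ is the ratio in the definition of $\beta$. Take $t$ strictly between $s$ and $\beta$. If $s<\beta$, there are infinitely many $k$ with $\limsup_NR_{k,N}>t$, and for these $D_k(s)\ge(t-s)ck/2$. If $s>\beta$, then for all large $k$ we have $\limsup_NR_{k,N}<t$, and so $D_k(s)\le-(s-t)ck/2$.
\end{proof}

\section{The construction of the block laws}

For probabilities $p,p'$ on $\N^k$ let $\|p-p'\|=\sup_{A\subset\N^k}|p(A)-p'(A)|$. If $p$ has finite support, let
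$$\Phi_s(p)=\sum_wp(w)\ln\frac{\nu(w)^s}{p(w)}.$$
The function $\Phi_s$ is concave, because $-t\ln t$ is. The next lemma is the only step of the lower bound in which $\alpha$ and $\beta$ are treated separately.

\begin{lemma}\label{blocks}
Let $0<s<\max\{\alpha,\beta\}$. For every $j\ge1$ there are $k\ge j$ and a finitely supported probability $p$ on $\N^k$ such that
$$\|p-\mu_k\|\le2/j\qquad\text{and}\qquad\Phi_s(p)\ge j.$$
\end{lemma}

\begin{proof}
For given $k$ and large $N$, let $\pi_N$ be $\mu_k$ conditioned on $\Sigma_N^k$, and let $m_N=\mu_k(\Sigma_N^k)$. Then $m_N\to1$, and
$$\|\pi_N-\mu_k\|=1-m_N,\qquad\Phi_s(\pi_N)=\frac{D_{k,N}(s)}{m_N}+\ln m_N.$$

Suppose $s<\beta$. By Lemma \ref{sign} there is $k\ge j$ with $D_k(s)>j$. Then $p=\pi_N$ works for a suitable large $N$.

Suppose $s<\alpha$. Take $k=j$ and fix $N$ with $1-m_N\le1/j$. Let $q_M$ be the probability on $\Sigma_M^k$ proportional to $\nu(w)^s$. By Lemma \ref{basic}(ii),
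$$\Phi_s(q_M)=\ln\sum_{w\in\Sigma_M^k}\nu(w)^s\longrightarrow\infty\qquad(M\to\infty).$$
The mixture $p=(1-\frac1j)\pi_N+\frac1jq_M$ satisfies $\|p-\mu_k\|\le2/j$. By concavity, $\Phi_s(p)\ge(1-\frac1j)\Phi_s(\pi_N)+\frac1j\Phi_s(q_M)$, which exceeds $j$ for large $M$.
\end{proof}

\section{The lower bound for the dimension of $G_\mu$}

We use two textbook results. Kolmogorov's strong law \cite[Chapter IV, \S3]{Shi} says that independent random variables with $\sum_i\operatorname{Var}(Y_i)/i^2<\infty$ satisfy
\begin{equation}\label{slln}
\sum_{i=1}^j(Y_i-\E Y_i)=o(j)\qquad\text{almost surely}.
\end{equation}
In particular this holds if $|Y_i|\le\mathrm{const}\cdot i^{1/3}$. The portmanteau theorem \cite[Theorem 2.1]{Bil} says that Borel probability measures $\eta_n$ on a metric space converge weakly to a probability measure $\eta$ if and only if $\liminf_n\eta_n(U)\ge\eta(U)$ for every open set $U$.

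\begin{proposition}\label{lower}
If $0<s<\max\{\alpha,\beta\}$, then $\mathcal H^s(G_\mu)>0$.
\end{proposition}

\begin{proof}
Let $(k_j,p_j)$ be the pairs given by Lemma \ref{blocks}. We first slow this sequence down by repeating its terms. Let $B_j$ be the largest of the numbers $k_j$, $|\ln p_j(w)|$ and $|\ln\nu(w)|$, for $w$ in the support of $p_j$. Let $j(i)$ be the largest $j\le i$ with $B_j\le B_1i^{1/3}$; then $j(i)\to\infty$. After renaming $(k_{j(i)},p_{j(i)})$ as $(k_i,p_i)$, we have
\begin{gather}
k_i\to\infty,\qquad\|p_i-\mu_{k_i}\|\to0,\qquad\Phi_s(p_i)\to\infty,\label{limits}\\
k_i,\ |\ln p_i(w)|,\ |\ln\nu(w)|\le B_1i^{1/3}\quad\text{whenever }p_i(w)>0.\label{slow}
\end{gather}
Choose independent random words $W_i$ with laws $p_i$, and let $\lambda$ be the distribution of
$$x=W_1W_2W_3\cdots\in X.$$
Put $n_j=k_1+\dots+k_j$. Then $n_j\ge j$, and so $n_{j+1}/n_j\to1$ by \eqref{slow}.

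\medskip
\emph{Step 1: almost surely $x\in G_\mu$.}
Fix a nonempty word $u$, and let $\tau_i\le k_i$ be the number of occurrences of $u$ in $W_i$. Since $\mu$ is invariant, the probability that $u$ occurs at any given one of the $k_i-|u|+1$ possible positions is within $\|p_i-\mu_{k_i}\|$ of $\mu(u)$. Thus $\E\tau_i/k_i\to\mu(u)$ by \eqref{limits}. By \eqref{slow} and \eqref{slln}, almost surely
$$\frac{\tau_1+\dots+\tau_j}{n_j}\longrightarrow\mu(u).$$
Let $\Delta_{x,n}=\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}$. For $n_j\le n<n_{j+1}$ we have $\Delta_{x,n}(u)\ge(\tau_1+\dots+\tau_j)/n_{j+1}$. Hence, almost surely, $\liminf_n\Delta_{x,n}(u)\ge\mu(u)$ for all of the countably many words $u$. Every open set is a countable disjoint union of cylinders, so Fatou's lemma extends this inequality to open sets. By the portmanteau theorem, $x\in G_\mu$.

\medskip
\emph{Step 2: almost surely $\sup_n\lambda(x|_n)/\nu(x|_n)^s<\infty$.}
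The variables $Y_i=\ln\big(\nu(W_i)^s/p_i(W_i)\big)$ are independent, and $\E Y_i=\Phi_s(p_i)\to\infty$. By \eqref{slow} and \eqref{slln}, almost surely $(Y_1+\dots+Y_j)/j\to\infty$. For $n_j\le n<n_{j+1}$, the word $x|_n$ extends $W_1\cdots W_j$ and is a prefix of $W_1\cdots W_{j+1}$. Therefore
$$\lambda(x|_n)\le\prod_{i=1}^jp_i(W_i),\qquad\nu(x|_n)\ge C^{-j}\prod_{i=1}^{j+1}\nu(W_i),$$
where the second inequality uses \eqref{qb}. Together with \eqref{slow}, this gives
$$\ln\frac{\nu(x|_n)^s}{\lambda(x|_n)}\ge\sum_{i=1}^jY_i-sj\ln C-sB_1(j+1)^{1/3}\longrightarrow+\infty.$$

\medskip
\emph{Step 3: conclusion.}
By Steps 1 and 2, for some $K$ the set
$$F=\{x\in G_\mu:\ \lambda(x|_n)\le K\nu(x|_n)^s\text{ for all }n\ge0\}$$
has $\lambda(F)>0$. Every cylinder $[w]$ that meets $F$ satisfies $\nu(w)^s\ge\lambda(w)/K$. Summing over any cover of $F$ by cylinders, we obtain $\mathcal H^s(G_\mu)\ge\lambda(F)/K>0$.
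\end{proof}

\section{The upper bound for the dimension of $G_\mu$}

\begin{proposition}\label{upper}
If $s>\max\{\alpha,\beta\}$, then $\mathcal H^s(G_\mu)=0$.
\end{proposition}

\begin{proof}
Put $A=\ln(4C^s)$. By Lemma \ref{sign} we can fix $k$ with $D_k(s)<-A$. All the sums $Z_r(s)$ are finite by Lemma \ref{basic}(ii). For $w\in\N^k$ define
\begin{equation}\label{weight}
q(w)=\mu(w)+\frac{\nu(w)^s}{Z_k(s)},\qquad f(w)=\ln\frac{q(w)}{\nu(w)^s}.
\end{equation}
Then $\sum_wq(w)=2$. We also regard $f$ as a continuous function on $X$, depending on the first $k$ coordinates. The second term of $q$ makes $f$ bounded below, by $-\ln Z_k(s)$. The first term gives
$$\int f\,\mathrm d\mu=\lim_{N\to\infty}\sum_{w\in\Sigma_N^k}\mu(w)f(w)\ge-D_k(s)>A,$$
where the integral may be $+\infty$. By monotone convergence, the bounded continuous function $\min\{f,M\}$ has integral greater than $A$ for some $M$. So each $x\in G_\mu$ satisfies, for all large $n$,
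$$\sum_{r=0}^{k-1}\sum_{i=0}^{n-1}f(T^{r+ik}x)=S_{nk}f(x)\ge nkA.$$
One of the $k$ inner sums is then at least $nA$. In other words, $x$ begins with a word of the family
$$\Lambda_n=\Big\{uw_1\cdots w_n:\ 0\le|u|<k,\ w_i\in\N^k,\ \sum_{i=1}^nf(w_i)\ge nA\Big\}.$$
For a word of this family, \eqref{qb} and \eqref{weight} give
$$\nu(uw_1\cdots w_n)^s\le C^{sn}\nu(u)^s\prod_{i=1}^nq(w_i)e^{-f(w_i)}\le4^{-n}\nu(u)^s\prod_{i=1}^nq(w_i).$$
Summing over $u,w_1,\dots,w_n$, we get
$$\sum_{v\in\Lambda_n}\nu(v)^s\le2^{-n}\sum_{r=0}^{k-1}Z_r(s).$$
For every $l$, the cylinders of the words in $\bigcup_{n\ge l}\Lambda_n$ cover $G_\mu$. Their diameters are at most $e^{-cl}$, and their total contribution is $O(2^{-l})$. Hence $\mathcal H^s(G_\mu)=0$.
\end{proof}

Propositions \ref{lower} and \ref{upper} together prove Theorem \ref{main}.

\section{Applications}

We finish by recovering the form of the formula that is used in applications in \cite{FLiM}. By \eqref{gibbs}, $\varphi$ is bounded above, so $\chi=P-\int\varphi\,\mathrm d\mu$ is defined, possibly as $+\infty$. Let $h_\mu$ be the entropy of $\mu$.

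\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $\chi>0$ and
$$\dim_\nu G_\mu=\begin{cases}\max\{\alpha_\nu,\,h_\mu/\chi\}&\text{if }\chi<\infty,\\ \alpha_\nu&\text{if }\chi=\infty.\end{cases}$$
\end{corollary}

\begin{proof}
Let $L_k=\lim_NH_{k,N}(\nu,\mu)=-\int\ln\nu(x|_k)\,\mathrm d\mu(x)$. Taking logarithms in \eqref{gibbs} and integrating gives $k\chi-\ln C_0\le L_k\le k\chi+\ln C_0$. Since $L_k\ge ck$, we have $\chi\ge c$. The inequality $\ln t\le t$ gives $D_{k,N}(s)\le Z_k(s)$, that is,
\begin{equation}\label{entropy}
H_{k,N}(\mu,\mu)\le sH_{k,N}(\nu,\mu)+Z_k(s).
\end{equation}

If $\chi<\infty$, then \eqref{entropy} with $k=s=1$ shows that the generating partition $\{[a]\}_{a\in\N}$ has finite entropy. Hence $\frac1k\lim_NH_{k,N}(\mu,\mu)\to h_\mu$ by the Kolmogorov--Sinai theorem, and $\beta=h_\mu/\chi$.

If $\chi=\infty$, then $L_k=\infty$ for every $k$. Dividing \eqref{entropy} by $H_{k,N}(\nu,\mu)$ and letting $N\to\infty$ shows that $\beta\le s$ for every $s>\alpha$.
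\end{proof}

For example, let $\kappa(x)\in(0,1)$ be the continued fraction with partial quotients $x_1,x_2,\dots$, and let $\nu$ be the Gauss measure carried to $X$ by this coding. Then $\varphi=2\ln\kappa$, $P=0$ and $\nu(a)\asymp a^{-2}$, so $\alpha_\nu=1/2$. Thus
$$\dim_\nu G_\mu=\max\Big\{\frac12,\ \frac{h_\mu}{-2\int\ln\kappa\,\mathrm d\mu}\Big\}$$
when the integral is finite, and $\dim_\nu G_\mu=1/2$ otherwise.

\end{document}
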